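\documentclass[12pt,oneside,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{mathtools,amssymb,upgreek,enumitem,hyperref}
\numberwithin{equation}{section}

\newtheorem{ttheorem}{Theorem}
\newtheorem{ccorollary}[ttheorem]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cX}{\mathcal X}
\newcommand{\cT}{\mathcal T}
\newcommand{\cF}{\mathcal F}
\newcommand{\cE}{\mathcal E}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\bbT}{\mathbb T}
\newcommand{\bbP}{\mathbb P}
\newcommand{\bbE}{\mathbb E}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\rd}{\,\mathrm d}
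\newcommand{\diff}{\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\ind}{\mathbf 1}
\newcommand{\iso}{\uppi}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\dist}{dist}
\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}

\title{Sharp synchronization by noise for traveling pulses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study two traveling pulse solutions of a stochastic partial differential equation, such as the FitzHugh--Nagumo equation, driven by one realization of a multiplicative noise of amplitude $\sigma$. We prove that their distance, modulo the periods of the noise, is $\exp(-(\lambda+o(1))\sigma^2t)$ throughout the window $\sigma^{-2}\ll t\le\exp(\kappa\sigma^{-2})$, with an explicit $\lambda>0$. The noise need not be spatially homogeneous, its realizations need not be periodic, and our nondegeneracy condition is shown to be necessary. In particular, this proves a conjecture of Kuehn and van Winden. For periodic noise we also obtain exponential synchronization at fixed small $\sigma$ and for all times, conditioned on survival of the pulses. The proof rests on a phase reduction for pairs of solutions whose error is proportional to the distance between them.
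\end{abstract}

\maketitle

\section{Introduction}

Two copies of a stable traveling pulse keep their initial separation forever, but a weak random forcing shared by both can make them merge. The model example is the stochastic FitzHugh--Nagumo equation
\begin{equation}\label{eq:fhn}
\begin{aligned}
\partial_tu_1&=\partial_{xx}u_1+u_1(u_1-a)(1-u_1)-u_2+\sigma g(u_1,u_2)\circ\partial_tW,\\
\partial_tu_2&=\epsilon(u_1-\gamma u_2),
\end{aligned}
\end{equation}
which for $\sigma=0$ and suitable parameters has a stable pulse of nonzero speed \cite{Jones}.

The first proof of this effect is due to Kuehn and van Winden \cite{KvW}. They take a noise which is $1$-periodic in space and forces the lowest Fourier mode. For solutions $u^x,u^y$ starting from two translates of the pulse, they show that
\begin{equation}\label{eq:kvw}
\inf_{h\in\bbZ}\norm{u^x(t_\sigma)-u^y(t_\sigma,\cdot-h)}\xrightarrow{\ \bbP\ }0\quad\text{as }\sigma\to0,
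\end{equation}
whenever $\sigma^2t_\sigma\to\infty$ and $t_\sigma\le\exp(\sigma^{-2+q})$ for some $q\in(0,2)$. No rate is obtained, and they need the extra hypothesis that the pulse stands still or that the noise is statistically homogeneous. They conjecture that this hypothesis is superfluous \cite[\S5.3]{KvW}, and they raise the problem of synchronization at a fixed noise amplitude \cite[\S5.1]{KvW}.

We prove the conjecture and solve the fixed amplitude problem for small $\sigma$. We also determine the exponential rate, admit noise which is periodic only in law, and identify the exact nondegeneracy condition.

\subsection{Main results}
We work with the abstract equation
\begin{equation}\label{eq:spde}
\diff u=(Au+f(u))\rd t+\sigma g(u)\circ\diff W(t),\qquad W(t,x)=\sum_kw_k(x)\beta_k(t),
\end{equation}
in $\cX=H^{s,p}(\bbR;\bbR^n)$, where the $\beta_k$ are independent Brownian motions. Assumptions \ref{ass:pde}--\ref{ass:noise} below are in force throughout. The first two are taken from \cite{KvW}, and provide a stable pulse with profile $u^*$, speed $c$ and adjoint eigenfunction $\psi$. The third asks that the \emph{law} of $W$ be $1$-periodic in space, and that $W$ be regular enough for the noise term to take values in $\cX$. On this last point a condition in \cite{KvW} has to be corrected; see Remark \ref{rem:exponent}.

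Write $\cT_xv=v(\cdot-x)$, and let $\Per(F)\subset\bbR$ be the group of periods of a function $F$. Let $G=\Per(w)$, where $w=(w_k)_k\colon\bbR\to\ell^2$. Translation by $h\in G$ maps solutions to solutions, so we compare two solutions $u,v$ of \eqref{eq:spde} through
\[
D(t)=\inf_{h\in G}\norm{u(t)-\cT_hv(t)}.
\]
If the noise has no period, then $G=\{0\}$ and $D$ is the ordinary distance.

A pulse located at $x$ feels the noise through the vector
\begin{equation}\label{eq:b}
b(x)=\big(\langle\psi,g(u^*)w_k(\cdot+x)\rangle\big)_k\in\ell^2.
\end{equation}
If $c\neq0$, or if the noise is stationary in space, we set
\[
\tilde b=b,\qquad\lambda=\tfrac12\int_0^1\abs{b'(x)}^2\rd x.
\]
For a standing pulse in inhomogeneous noise, $\tilde b$ and $\lambda$ are obtained from $b$ by the change of coordinate in Section \ref{sec:coeff}. We always have $G\subset\Per(\tilde b)$. Our nondegeneracy condition says that the pulse sees no further periods:
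\begin{equation}\label{eq:ND}
\Per(\tilde b)=G\neq\bbR.\tag{ND}
\end{equation}

Let $\Gamma=\{\cT_xu^*:x\in\bbR\}$, and let $\Gamma_\delta$ be its open $\delta$-neighborhood. Two radii $0<\delta'<\delta$, independent of $\sigma$, are fixed in Section \ref{sec:reduction}. We denote the initial values of $u,v$ by $u_0,v_0$, and the first time at which $u$ or $v$ leaves $\Gamma_\delta$ by $\tau$. The position of a pulse is measured by the isochronal phase $\iso$, which satisfies $\iso(\cT_xu^*)=x$.

\begin{ttheorem}[Sharp rate]\label{thm:rate}
Assume \eqref{eq:ND}. Then $\lambda>0$, and there is $\kappa>0$ with the following property. For $u_0,v_0\in\Gamma_{\delta'}$ and $\eps\in(0,\lambda)$ there exist $C,\sigma_0>0$ such that for each $\sigma\le\sigma_0$, with probability at least $1-\eps$, we have $\tau>\exp(\kappa\sigma^{-2})$,
\begin{equation}\label{eq:upper}
D(t)\le Ce^{-(\lambda-\eps)\sigma^2t}\qquad\text{for all }0\le t<\tau,
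\end{equation}
and, provided that $\iso(u_0)-\iso(v_0)\notin G$,
\begin{equation}\label{eq:lower}
D(t)\ge C^{-1}e^{-(\lambda+\eps)\sigma^2t}\qquad\text{for all }0\le t\le\exp(\kappa\sigma^{-2}).
\end{equation}
\end{ttheorem}

Thus synchronization starts on the time scale $\sigma^{-2}$ and no earlier, and it continues for as long as the pulses stay in $\Gamma_\delta$. For periodic noise we can fix $\sigma$ and let $t\to\infty$.

\begin{ttheorem}[Fixed noise amplitude]\label{thm:fixed}
Assume \eqref{eq:ND} and $G\neq\{0\}$. For $\eps\in(0,\lambda)$ there exist $\theta,C,\sigma_0>0$ such that for all $\sigma\le\sigma_0$ and $u_0,v_0\in\Gamma_\delta$,
\begin{equation}\label{eq:moment}
\bbE\sup_{0\le t<\tau}\big(e^{(\lambda-\eps)\sigma^2t}D(t)\big)^\theta\le CD(0)^\theta.
\end{equation}
If $u_0,v_0\in\Gamma_{\delta'}$, then moreover
\begin{equation}\label{eq:conditioned}
\bbP\big[D(t)>e^{-(\lambda-\eps)\sigma^2t}\,\big|\,\tau>t\big]\le Ce^{-\theta\eps\sigma^2t/4}\qquad\text{for all }t\ge0.
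\end{equation}
\end{ttheorem}

Both estimates are false when $G=\{0\}$; see Remark \ref{rem:tail}. The next theorem, with $G'=G$, shows that \eqref{eq:ND} cannot be weakened.

\begin{ttheorem}[Necessity]\label{thm:necessary}
Let $G'$ be a closed subgroup of $G$ with $G'\neq\Per(\tilde b)$. Then there exist $u_0,v_0\in\Gamma$, $\eps_0>0$ and times $t_\sigma\le\sigma^{-3}$ with $\sigma^2t_\sigma\to\infty$ such that
\[
\lim_{\sigma\to0}\bbP\Big[\inf_{h\in G'}\norm{u(t_\sigma)-\cT_hv(t_\sigma)}\ge\eps_0\Big]=1.
\]
\end{ttheorem}

The noise of \cite{KvW} is given by $w_k=\alpha_ke_k$, $k\in\bbZ$, where $e_0=1$, $e_k=\sqrt2\cos(2\pi k\,\cdot)$ and $e_{-k}=\sqrt2\sin(2\pi k\,\cdot)$ for $k\ge1$. For this noise we put
\[
c_k=\langle\psi,g(u^*)e_k\rangle,\qquad\lambda_k=\pi^2k^2(\alpha_k^2+\alpha_{-k}^2)(c_k^2+c_{-k}^2).
\]

\begin{ccorollary}\label{cor:fourier}
Let $w_k=\alpha_ke_k$.
\begin{enumerate}[label=(\roman*)]
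\item If $\alpha_1\alpha_{-1}\neq0$ and $c_1^2+c_{-1}^2>0$, then \eqref{eq:ND} holds with $G=\bbZ$, for any speed $c$. In particular \eqref{eq:kvw} holds.
\item If $c\neq0$, then \eqref{eq:kvw} holds for all $x,y$ and all admissible $t_\sigma$ if and only if $\gcd\{k\ge1:\lambda_k>0\}=1$. In that case \eqref{eq:ND} holds with $G=\bbZ$, and $\lambda=\sum_{k\ge1}\lambda_k$.
\end{enumerate}
\end{ccorollary}

The hypothesis in (i) is the nondegeneracy condition of \cite{KvW}, so (i) is their conjecture. By (ii), a single Brownian motion can synchronize moving pulses, and the lowest mode need not be forced at all.

\subsection{Synchronization by noise}
General criteria for synchronization were given by Flandoli, Gess and Scheutzow \cite{FGS}, and these are what \cite{KvW} applies to the pulse position. They carry no rate, which is the reason for the extra hypothesis there. Gess and Tsatsoulis \cite{GT} estimate Lyapunov exponents of gradient SPDEs with additive space-time white noise, a class which does not contain \eqref{eq:fhn}. Engel, Lamb and Rasmussen \cite{ELR} prove local synchronization conditioned on survival for SDEs, assuming that a conditioned Lyapunov exponent is negative. We know of no earlier improvement of \eqref{eq:kvw}.

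For one-dimensional phase models the picture is well known. The formula for $\lambda$ goes back to Teramae and Tanaka \cite{TT}. It was derived formally for waves by Kilpatrick \cite{Kil}, and it appears for the reduced equation with homogeneous noise in \cite[\S5.3]{KvW}. Nakao, Arai and Kawamura \cite{NAK} formally averaged the two-point motion of oscillators, and observed that extra periods produce clusters. Newman \cite{New} proved a criterion in terms of subperiodicity for additive noise on the circle. What is new here is that this picture is proved for the SPDE, at all scales of the distance and on exponentially long time intervals.

\subsection{Phase reduction}
As in \cite{KvW}, we follow each pulse by its isochronal phase and approximate the phase by a scalar SDE. That paper compares each solution separately with a translate of $u^*$. The error is then of order $\sigma$ at best, so smaller distances cannot be resolved. We instead reduce the \emph{pair} $(u,v)$. On the time scale $\sigma^{-2}$, the phase difference is reproduced by the scalar SDE up to an error of order $\sigma$ \emph{times the initial distance} (Theorem \ref{thm:approx}). This estimate stays informative as the pulses approach each other, so it can be iterated indefinitely.

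\subsection{Proof strategy}
There are three steps.
\begin{enumerate}[label=(\roman*)]
\item We prove the relative error estimate just described.
\item We show that the reduced SDE contracts distances by a factor of roughly $e^{-\lambda T}$ in time $T\sigma^{-2}$, uniformly for small $\sigma$. The phase difference is a martingale after averaging (if $c\neq0$) or after a change of coordinate (if $c=0$). It must therefore settle where its quadratic variation vanishes, that is, on $\Per(\tilde b)$.
\item We iterate, using a small positive moment of the distance for the upper bound, and a small negative moment together with an invariant cone for the lower bound.
\end{enumerate}
The tools in (ii) and (iii) are classical: averaging \cite{Kha}, the martingale property of the two-point distance in one-dimensional isotropic flows \cite{BH}, and small moments of that distance \cite{BS}.

\subsection{Outline}
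Section \ref{sec:setting} contains the assumptions, and Section \ref{sec:reduction} the phase reduction for pairs. In Section \ref{sec:sde} we analyze the reduced SDE and prove the main results. Section \ref{sec:outlook} lists what remains open.

\section{Setting, assumptions and preliminaries}\label{sec:setting}

\subsection{Notation}
We fix $p\in[2,\infty)$ and $s>1/p$. The norms of $\cX$, $\ell^2$ and $L^q(\Omega)$ are written $\norm\cdot$, $\abs\cdot$ and $\norm\cdot_q$. The sequence $\beta=(\beta_k)_k$ is a cylindrical Brownian motion for a filtration $(\cF_t)$ satisfying the usual conditions. We put $\bbT=\bbR/\bbZ$ and $d_G(z)=\dist(z,G)$. When $G\neq\bbR$, we define $\ell\in(0,\infty]$ by $G=\ell\bbZ$, with $\ell=\infty$ if $G=\{0\}$.

Unless stated otherwise, constants $C$ depend only on the objects in the assumptions, and $C_T$ may also depend on $T$. They never depend on $\sigma$, which is always taken small.

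\subsection{Analytic setting and linear stability}

\begin{assumption}[PDE setting]\label{ass:pde}
The operator $A$ generates a $C_0$-semigroup on $\cX$ commuting with translations. The Nemytskii maps $f,g\colon\cX\to\cX$ are respectively seven and four times Fr\'echet differentiable.
\end{assumption}

Let $\Phi_t$ be the local flow of \eqref{eq:spde} with $\sigma=0$.

\begin{assumption}[Stable pulse]\label{ass:pulse}
There are $c\in\bbR$ and $u^*\neq0$, with $\partial_x^ju^*\in\cX$ for $0\le j\le4$, such that $\Phi_tu^*=\cT_{ct}u^*$. There is a bounded projection $\Pi^c=-\langle\psi,\cdot\rangle\partial_xu^*$ onto the span of $\partial_xu^*$ such that, with $\Pi^s=I-\Pi^c$ and some $a_0>0$, the linearized semigroup $P(t)=\cT_{-ct}\Phi_t'(u^*)$ satisfies $\norm{P(t)\Pi^s}\le Ce^{-a_0t}$.
\end{assumption}

The generator of $P$ is $A+c\partial_x+f'(u^*)$. Translation symmetry gives $P(t)\partial_xu^*=\partial_xu^*$. Hence $P(t)\to\Pi^c$ as $t\to\infty$, so $P(t)$ commutes with both projections. We fix $t_*>0$ with $\norm{P(t_*)\Pi^s}\le\frac14$, and set $t_j=jt_*$.

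By continuity and translation symmetry, $f$ and $g$ are bounded on a uniform neighborhood of $\Gamma$, together with their derivatives up to order six and three respectively. Differentiating the mild equation shows that $\Phi_t$ has six bounded derivatives on a smaller neighborhood, uniformly in $t\le t_*$.

\subsection{Noise}

\begin{assumption}[Noise]\label{ass:noise}
The map $w\colon\bbR\to\ell^2$ is bounded and continuous, and:
\begin{enumerate}[label=(\roman*)]
\item for $v\in\cX$, the series $vW(1)=\sum_kvw_k\beta_k(1)$ converges in $L^2(\Omega;\cX)$, and
\[
\bbE\norm{vW(1)}^2+\norm{\abs w^2v}^2\le C\norm v^2;
\]
\item $w(x+1)\cdot w(y+1)=w(x)\cdot w(y)$ for all $x,y\in\bbR$;
\item if $c=0$, the function $b$ in \eqref{eq:b} has no zeros.
\end{enumerate}
\end{assumption}

Condition (iii) is implied by the nondegeneracy condition of \cite{KvW}, as the proof of Corollary \ref{cor:fourier} shows.

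\begin{remark}\label{rem:exponent}
The Leibniz rule and interpolation give $\norm{ve_k}\le C(1+\abs k)^s\norm v$. Since $\cX$ has type $2$, the noise $w_k=\alpha_ke_k$ therefore satisfies (i) if $\sum_k\abs k^{2s}\alpha_k^2<\infty$. In \cite{KvW} this multiplier bound and the summability condition are stated with $s-1/p$ in place of $s$. That exponent is too small: for $p=2$, Plancherel's theorem gives $\abs k^{-s}\norm{ve_k}\to(2\pi)^s\norm v_{L^2}$. What \cite{KvW} uses is the bound in (i), and we read its assumption accordingly.
\end{remark}

\begin{remark}
Condition (i) also holds if $w$ has $m\ge s$ bounded derivatives with values in $\ell^2$, again by the Leibniz rule and interpolation. This gives two examples with $G=\{0\}$.

The first is stationary noise with a smooth covariance and a spectral density $\varrho$. Here
\[
\abs{b(x+z)-b(x)}^2=\int_\bbR\abs{e^{i\xi z}-1}^2\,\abs{\langle\psi,g(u^*)e^{i\xi\cdot}\rangle}^2\varrho(\xi)\rd\xi,
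\]
so \eqref{eq:ND} holds as soon as $b\not\equiv0$.

The second is a lattice of independent sources, $w_k=\phi(\cdot-k)$ with $\phi\in C_c^\infty(\bbR)$. Each component of $b$ then vanishes at infinity, so \eqref{eq:ND} holds if $c\neq0$ and $b\not\equiv0$.
\end{remark}

\subsection{Stochastic integrals}
Let $\cX_\gamma=\gamma(\ell^2,\cX)$ be the space of $\gamma$-radonifying operators, and set
\[
f_1(v)=\tfrac12\abs w^2g'(v)g(v)\in\cX,\qquad g_1(v)=(g(v)w_k)_k\in\cX_\gamma.
\]
Both maps are bounded near $\Gamma$, together with two derivatives. As in \cite{KvW}, equation \eqref{eq:spde} is understood in the mild It\^o form
\[
\diff u=(Au+f(u)+\sigma^2f_1(u))\rd t+\sigma g_1(u)\rd\beta.
\]
It has a unique continuous solution up to the exit from a small neighborhood of $\Gamma$.

We use the following maximal inequality. For progressively measurable $\Psi$ with values in $\cX_\gamma$ and all $q\ge4$,
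\begin{equation}\label{eq:maximal}
\Big\|\sup_{t\le t_*}\Big\|\int_0^te^{(t-t')A}\Psi(t')\rd\beta(t')\Big\|\,\Big\|_q\le C\sqrt q\,\Big(\int_0^{t_*}\bbE\norm{\Psi(t)}_{\cX_\gamma}^q\rd t\Big)^{1/q}.
\end{equation}
It follows from the factorization method with exponent $1/3$ and the Burkholder--Davis--Gundy inequality with constant $O(\sqrt q)$ in $2$-smooth spaces; see \cite{Sei} and \cite[\S4]{vNV}.

For a scalar process with $\diff U=\sigma^2U_1\rd t+\sigma U_2\cdot\diff\beta$, the Burkholder--Davis--Gundy and Minkowski inequalities give
\begin{equation}\label{eq:scalar}
\Big\|\sup_{t'\le t}\abs{U(t')-U(0)}\Big\|_q^2\le C_T\,\sigma^2\int_0^t\big\|\abs{U_1}+\abs{U_2}\big\|_q^2\rd t',\qquad t\le T\sigma^{-2},\ q\in\{2,4\}.
\end{equation}

\section{Phase reduction}\label{sec:reduction}

\subsection{Isochronal phase}
The following lemma is known; see \cite[Chapter 5]{Hen}, \cite{AM} and \cite[\S3]{KvW}. We include a short proof.

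\begin{lemma}\label{lem:iso}
There is $\delta_0>0$ such that each $v\in\Gamma_{3\delta_0}$ has a unique $\iso(v)\in\bbR$ with $\norm{\Phi_tv-\cT_{\iso(v)+ct}u^*}\to0$ as $t\to\infty$. The derivatives of $\iso$ of orders one to four are bounded and continuous, and
\[
\iso(\cT_xv)=\iso(v)+x,\qquad\iso'(u^*)=\psi,\qquad\sup_{t\ge0}\dist(\Phi_tv,\Gamma)\le C\dist(v,\Gamma).
\]
Moreover, $\iso(\Phi_tv)=\iso(v)+ct$ whenever $\Phi_tv\in\Gamma_{3\delta_0}$.
\end{lemma}

\begin{proof}
The map $\Theta=\cT_{-ct_*}\Phi_{t_*}$ fixes $\Gamma$ pointwise, and $\Theta'(u^*)=P(t_*)$. For sequences $y=(y_j)_{j\ge0}$ in $\cX$, normed by $\sup_j2^j\norm{y_j}$, consider the system
\[
y_0+\cT_xu^*-v=0,\qquad y_{j+1}-\big(\Theta(\cT_xu^*+y_j)-\Theta(\cT_xu^*)\big)=0\quad(j\ge0).
\]
The bracket equals $\int_0^1\Theta'(\cT_xu^*+\xi y_j)y_j\rd\xi$, so the left-hand sides are $C^4$ in $(x,y,v)$ near $(0,0,u^*)$. The linearization in $(x,y)$ at this point, with data $(\zeta,(\zeta_j)_j)$, reads
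\[
y_0-x\,\partial_xu^*=\zeta,\qquad y_{j+1}-P(t_*)y_j=\zeta_j.
\]
It is boundedly invertible. Indeed, $\Pi^sy_j$ is found by forward iteration, using $\norm{P(t_*)^j\Pi^s}\le4^{-j}$. Next $\Pi^cy_j=-\sum_{i\ge j}\Pi^c\zeta_i$, and finally $x=\langle\psi,\zeta-y_0\rangle$.

The implicit function theorem gives $C^4$ functions $x=\iso(v)$ and $y=y(v)$ near $u^*$, with $\iso'(u^*)=\psi$ and
\[
\norm{\Theta^jv-\cT_{\iso(v)}u^*}\le C2^{-j}\norm{v-u^*}.
\]
The value $\iso(v)$ is unique because $u^*$ is not periodic. The remaining claims follow from uniqueness and translation symmetry.
\end{proof}

We split $v=\cT_{\iso(v)}u^*+r(v)$, which defines the \emph{remainder} $r(v)$, and we set
\[
\fa(v)=\iso'(v)[f_1(v)]+\tfrac12\sum_k\iso''(v)[g(v)w_k,g(v)w_k],\qquad\fb(v)=\big(\iso'(v)[g(v)w_k]\big)_k.
\]
After decreasing $\delta_0$, the maps $f,f_1,g_1,r,\fa,\fb$ are bounded on $\Gamma_{3\delta_0}$, together with two derivatives. Each such map $F$ is Lipschitz on $\Gamma_{\delta_0}$, and for $u,v,\bar u,\bar v\in\Gamma_{\delta_0}$ it satisfies
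\begin{equation}\label{eq:four}
\norm{F(u)-F(v)-F(\bar u)+F(\bar v)}\le C\norm{u-v-\bar u+\bar v}+C\norm{\bar u-\bar v}\,\norm{v-\bar v}.
\end{equation}
Indeed, if the three norms on the right are less than $\delta_0/2$, all points lie in a ball contained in $\Gamma_{3\delta_0}$, and Taylor's formula applies. Otherwise \eqref{eq:four} follows from boundedness and the Lipschitz property.

For a pair $u,v\in\Gamma_{\delta_0}$ we introduce
\begin{equation}\label{eq:coords}
\begin{gathered}
Z=\iso(u)-\iso(v),\qquad S=\norm{r(u)-r(v)},\qquad R=\norm{r(u)}+\norm{r(v)},\\
N=\abs Z+S,\qquad E=S+R\abs Z.
\end{gathered}
\end{equation}
Here $N$ measures the distance, since
\begin{equation}\label{eq:equiv}
C^{-1}\min(N,1)\le\norm{u-v}\le C\min(N,1).
\end{equation}
The quantity $E$ will be the error of the reduction.

\begin{lemma}\label{lem:det}
There is $\delta_*\in(0,\delta_0]$ such that $\Phi_t\Gamma_{\delta_*}\subset\Gamma_{\delta_0}$ for all $t\ge0$, and such that for $u,v\in\Gamma_{\delta_*}$ and $t\le t_*$,
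\[
\norm{r(\Phi_tu)}\le C_*\norm{r(u)},\qquad\norm{r(\Phi_tu)-r(\Phi_tv)}\le C_*S+CR\abs Z.
\]
Here $C_*$ is a constant, which can be replaced by $\frac12$ when $t=t_*$.
\end{lemma}

\begin{proof}
The inclusion follows from Lemma \ref{lem:iso}. For $x\in\bbR$ and small $y\in\cX$, put $F_t(x,y)=r(\Phi_t(\cT_xu^*+y))$. This map has two bounded derivatives, and $F_t(x,0)=0$. Hence $\norm{\partial_xF_t(x,y)}\le C\norm y$.

Since $r'(u^*)=\Pi^s$, we have $\partial_yF_t(x,0)=\cT_{x+ct}\Pi^sP(t)\cT_{-x}$. Hence $\norm{\partial_yF_{t_*}(x,y)}\le\frac12$ for small $y$. Both estimates now follow from the mean value theorem, because $r(\Phi_tu)=F_t(\iso(u),r(u))$.
\end{proof}

\subsection{Reduced phase SDE}
It is convenient to switch off the noise at a stopping time $\varsigma$, and to consider
\begin{equation}\label{eq:switched}
\diff u=(Au+f(u))\rd t+\ind_{t<\varsigma}\big(\sigma^2f_1(u)\rd t+\sigma g_1(u)\rd\beta\big).
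\end{equation}
A radius $\delta_1\le\delta_*$ will be fixed after Lemma \ref{lem:step}.

\begin{definition}
A \emph{stopped pair} consists of two continuous mild solutions $u,v$ of \eqref{eq:switched}, with the same $\varsigma$, which stay in $\Gamma_{\delta_1}$ at all times.
\end{definition}

For a stopped pair, the quantities \eqref{eq:coords} are processes, and we abbreviate $Z_j=Z(t_j)$, and so on. We state all estimates for deterministic initial values. They hold equally, conditionally on $\cF_t$, for the pair restarted at a deterministic time $t$.

The next formula is that of \cite{AM}, in our setting.

\begin{lemma}\label{lem:ito}
Each member $u$ of a stopped pair satisfies
\begin{equation}\label{eq:ito}
\diff\iso(u)=c\rd t+\ind_{t<\varsigma}\big(\sigma^2\fa(u)\rd t+\sigma\fb(u)\cdot\diff\beta\big).
\end{equation}
\end{lemma}

\begin{proof}
Differentiating $\iso(\Phi_tv)=\iso(v)+ct$ at $t=0$ gives $\iso'(v)[Av+f(v)]=c$ for $v\in\Gamma_{3\delta_0}$ in the domain of $A$. Let $J_m=m(m-A)^{-1}$. Then $u_m=J_mu$ is an It\^o process, and $u_m\to u$ locally uniformly in time.

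Apply It\^o's formula \cite{BNVW} to $\iso(u_m)$, up to the exit of $u_m$ from $\Gamma_{2\delta_0}$. The only term involving $A$ is
\[
\iso'(u_m)[Au_m+J_mf(u)]=c+\iso'(u_m)[J_mf(u)-f(u_m)],
\]
which tends to $c$. The other terms converge to those in \eqref{eq:ito} by dominated convergence.
\end{proof}

Put $a(x)=\fa(\cT_xu^*)$. By Lemma \ref{lem:iso}, $\fb(\cT_xu^*)$ is the vector $b(x)$ of \eqref{eq:b}. The functions $a,b$ are bounded, with two bounded continuous derivatives. The reduced SDE is
\begin{equation}\label{eq:reduced}
\diff\gamma=(c+\sigma^2a(\gamma))\rd t+\sigma b(\gamma)\cdot\diff\beta,
\end{equation}
and $\gamma^x$ denotes its solution starting from $x$. Applying \eqref{eq:four} with $\bar u=\cT_{\iso(u)}u^*$ and $\bar v=\cT_{\iso(v)}u^*$ gives
\begin{equation}\label{eq:coefferror}
\abs{\fb(u)-\fb(v)-b(\iso(u))+b(\iso(v))}\le CE,
\end{equation}
and likewise for $\fa$ and $a$.

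\subsection{Stability of pairs}
We first compare a stopped pair with the deterministic flow over one step of length $t_*$.

\begin{lemma}\label{lem:step}
There is $C_1\ge1$, independent of $\delta_1\le\delta_*$, with the following property. For every stopped pair there are $\cF_{t_{j+1}}$-measurable variables $\eta_j\ge0$ such that, for $t\in[t_j,t_{j+1}]$,
\begin{align}
R(t)&\le C_1(R_j+\eta_j),&R_{j+1}&\le\tfrac12R_j+C_1\eta_j,\label{eq:stepR}\\
S(t)&\le C_1(S_j+R_j\abs{Z_j}+\eta_jN_j),&S_{j+1}&\le\tfrac12S_j+C_1(R_j\abs{Z_j}+\eta_jN_j),\label{eq:stepS}
\end{align}
and $\abs{Z(t)-Z_j}\le\eta_jN_j$. Moreover, for $\eps\in(0,1)$,
\begin{equation}\label{eq:eta}
\bbE[\eta_j^4\,|\,\cF_{t_j}]\le C\sigma^4,\qquad\bbP[\eta_j>\eps\,|\,\cF_{t_j}]\le C\exp\big(-\eps^2/(C\sigma^2)\big).
\end{equation}
\end{lemma}

\begin{proof}
It suffices to treat $j=0$. Define
\[
I_u(t)=\int_0^te^{(t-t')A}\ind_{t'<\varsigma}\big(\sigma^2f_1(u)\rd t'+\sigma g_1(u)\rd\beta\big),
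\]
define $I_v$ likewise, and set
\[
\eta(t)=\sup_{[0,t]}\Big(\norm{I_u}+\norm{I_v}+\frac{\norm{I_u-I_v}+\abs{Z-Z_0}}{N_0}\Big),\qquad\eta_0=\eta(t_*).
\]
If $N_0=0$, then $u=v$ and the quotient is read as zero.

Let $\bar u(t)=\Phi_tu(0)$ and $\bar v(t)=\Phi_tv(0)$. Subtracting the mild equations and using Gr\"onwall's lemma, we obtain for $t\le t_*$
\[
\norm{u(t)-\bar u(t)}+\norm{v(t)-\bar v(t)}\le C\eta(t),\qquad\norm{\bar u(t)-\bar v(t)}\le CN_0.
\]
By \eqref{eq:four} for $f$, the function $e=u-v-\bar u+\bar v$ then satisfies
\[
\norm{e(t)}\le C\eta(t)N_0+C\int_0^t\norm e\rd t'.
\]
Hence $\norm{e(t)}\le C\eta(t)N_0$. Now \eqref{eq:four} for $r$ and Lemma \ref{lem:det} give \eqref{eq:stepR} and \eqref{eq:stepS}, even with $\eta(t)$ in place of $\eta_0$. In particular,
\begin{equation}\label{eq:running}
N(t)\le C(1+\eta(t))N_0.
\end{equation}

The integrands of $I_u$ and $I_v$ are bounded by $C\sigma$. Those of $I_u-I_v$ and, by \eqref{eq:ito}, of $Z$ are bounded by $C\sigma\norm{u-v}$. Applying \eqref{eq:maximal} and Gr\"onwall's lemma to the equation for $u-v$ gives $\bbE\sup_{[0,t_*]}\norm{u-v}^4\le CN_0^4$. A second application of \eqref{eq:maximal} gives $\norm{\eta_0}_4\le C\sigma$.

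For the tail bound, let $\varsigma_1$ be the first time at which the continuous process $\eta$ reaches $1$. Up to $\varsigma_1$ we have $\norm{u-v}\le CN_0$, by \eqref{eq:running}. So \eqref{eq:maximal} and its scalar counterpart give $\norm{\eta(t_*\wedge\varsigma_1)}_q\le C\sigma\sqrt q$ for all $q\ge4$. For $\eps<1$, the events $\{\eta_0>\eps\}$ and $\{\eta(t_*\wedge\varsigma_1)>\eps\}$ coincide. Markov's inequality, optimized over $q$, completes the proof.
\end{proof}

We now fix $\delta_1$ so small that $C_1R\le\frac18$ for all pairs in $\Gamma_{\delta_1}$. Then we fix $\delta$ such that every $\Phi_t$ maps the closure of $\Gamma_\delta$ into $\Gamma_{\delta_1}$. Two solutions of \eqref{eq:spde} starting in $\Gamma_\delta$ thus become a stopped pair when the noise is switched off at any stopping time $\varsigma\le\tau$. This does not change them on $[0,\varsigma]$.

Part (i) of the next proposition is a familiar type of estimate \cite{HH,AM}. Part (ii) is the cone condition.

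\begin{proposition}\label{prop:life}
There are $\delta'\in(0,\delta)$ and $\kappa>0$ such that, for small $\sigma$ and all $t\ge0$, each of the following events has probability at least $(1-e^{-2\kappa/\sigma^2})^{1+t/t_*}$:
\begin{enumerate}[label=(\roman*)]
\item $\{\tau>t\}$, if $u_0,v_0\in\Gamma_{\delta'}$;
\item $\{S\le2C_1\abs Z\text{ on }[0,t]\}$, for a stopped pair with $S_0\le\abs{Z_0}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\eps_1=\min\{1/(16C_1),\,\delta/(8C_1^2)\}$. By \eqref{eq:eta} and successive conditioning, the event that $\eta_j\le\eps_1$ for all $j\le t/t_*$ has at least the stated probability, for a suitable $\kappa$. We work on this event.

For (i), take $\varsigma=\tau$. By \eqref{eq:stepR} we have $R_j\le R_0+2C_1\eps_1$. Hence $R\le C_1R_0+3C_1^2\eps_1<\delta$ on $[0,t]$ if $\delta'$ is small. Since $\dist(u,\Gamma)\le\norm{r(u)}$, this gives $\tau>t$.

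For (ii), suppose that $S_j\le\abs{Z_j}$. Then $N_j\le2\abs{Z_j}$, so $\abs Z\ge\frac78\abs{Z_j}$ on $[t_j,t_{j+1}]$. By \eqref{eq:stepS},
\[
S_{j+1}\le\big(\tfrac12+\tfrac18+\tfrac18\big)\abs{Z_j}\le\abs{Z_{j+1}},\qquad S\le\big(C_1+\tfrac14\big)\abs{Z_j}\le2C_1\abs Z\ \text{ on }[t_j,t_{j+1}].
\]
The claim follows by induction.
\end{proof}

\begin{lemma}\label{lem:apriori}
Put $\omega(t)=2^{-t/(2t_*)}+\sigma$. For every stopped pair, every $T>0$ and $t\le T\sigma^{-2}$,
\[
\Big\|\sup_{[0,T\sigma^{-2}]}N\Big\|_4\le e^{C(1+T)}N_0,\qquad\norm{R(t)}_4\le C\omega(t),\qquad\norm{E(t)}_2\le C_T\,\omega(t)N_0.
\]
\end{lemma}

\begin{proof}
Let $M(t)=\norm{\sup_{[0,t]}N}_4^2$ for $t\le\sigma^{-2}$. This is finite, because $S$ and the coefficients in \eqref{eq:ito} are bounded. Summing the recursion \eqref{eq:stepS} gives
\[
\sup_{[0,t]}S\le C\Big(S_0+\sup_{[0,t]}\abs Z+\max_{t_j\le t}\eta_jN_j\Big).
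\]
By \eqref{eq:eta},
\[
\Big\|\max_{t_j\le t}\eta_jN_j\Big\|_4^2\le\Big(C\sigma^4\sum_{t_j\le t}\bbE N_j^4\Big)^{1/2}\le C\sigma M(t).
\]
Estimating $Z$ by \eqref{eq:ito} and \eqref{eq:scalar}, we find
\[
M(t)\le CN_0^2+C\sigma^2\int_0^tM\rd t'+C\sigma M(t).
\]
For small $\sigma$, Gr\"onwall's lemma gives $M(\sigma^{-2})\le CN_0^2$. Restarting $\lceil T\rceil$ times proves the first bound.

From \eqref{eq:stepR} and \eqref{eq:eta} we get $\norm{R_j}_4\le C(2^{-j}+\sigma)$, and then the second bound. By H\"older's inequality and \eqref{eq:stepS},
\[
\norm{S_{j+1}}_2\le\tfrac12\norm{S_j}_2+C_T(2^{-j}+\sigma)N_0.
\]
Thus $\norm{S_j}_2\le C_T((j+1)2^{-j}+\sigma)N_0$. The third bound follows from \eqref{eq:stepS} and the first two bounds.
\end{proof}

\subsection{Validity of the approximation}

\begin{theorem}\label{thm:approx}
Consider a stopped pair, and put $x=\iso(u(0))$ and $y=\iso(v(0))$. For every $T>0$,
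\begin{equation}\label{eq:approx}
\Big\|\sup_{t\le T\sigma^{-2}\wedge\varsigma}\abs{Z(t)-(\gamma^x(t)-\gamma^y(t))}\Big\|_2\le C_T\,\sigma N_0.
\end{equation}
\end{theorem}

\begin{proof}
Let $U=\iso(v)-\gamma^y$ and $V=Z-(\gamma^x-\gamma^y)$, both stopped at $\varsigma$. Note that
\[
\sigma^2\int_0^{T\sigma^{-2}}\omega^2\rd t\le C_T\sigma^2.
\]
By \eqref{eq:ito} and \eqref{eq:reduced}, the process $U$ has the form required in \eqref{eq:scalar}, with coefficients bounded by $C(R+\abs U)$. Lemma \ref{lem:apriori} and Gr\"onwall's lemma give $\norm{\sup_{[0,T\sigma^{-2}]}\abs U}_4\le C_T\sigma$.

Next, for $t<\varsigma$, inserting $b(\gamma^y+Z)$ shows that
\[
\abs{b(\iso(u))-b(\iso(v))-b(\gamma^x)+b(\gamma^y)}\le C\abs Z\abs U+C\abs V,
\]
and likewise for $a$. By \eqref{eq:coefferror}, the coefficients of $V$ are therefore bounded by $C(E+\abs Z\abs U+\abs V)$. Lemma \ref{lem:apriori} and H\"older's inequality give
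\[
\big\|E(t)+\abs{Z(t)}\abs{U(t)}\big\|_2\le C_T\,\omega(t)N_0.
\]
We conclude by \eqref{eq:scalar} with $q=2$ and Gr\"onwall's lemma.
\end{proof}

Suppose that $G\neq\bbR$. To work modulo $G$, let $N_G$ be the minimum over $h\in G$ of the quantity $N$ for the pair $(u,\cT_hv)$. By \eqref{eq:equiv}, $D$ is comparable to $\min(N_G,1)$. Moreover,
\begin{equation}\label{eq:NG}
d_G(Z)\le N_G\le d_G(Z)+CE.
\end{equation}
For the upper bound, take $h=0$ if $\abs Z\le\ell/2$. Otherwise take $h$ closest to $Z$, and use $\norm{r(u)-\cT_hr(v)}\le R\le2R\abs Z/\ell$.

For $h\in G$, the pair $(u,\cT_hv)$ is again a stopped pair, and $\gamma^{y+h}=\gamma^y+h$. We may thus arrange that $N_0=N_G(0)$. Then Lemma \ref{lem:apriori}, \eqref{eq:approx} and \eqref{eq:NG} give, for $t=T\sigma^{-2}$,
\begin{gather}
\Big\|\sup_{[0,t]}N_G\Big\|_2\le e^{C(1+T)}N_G(0),\label{eq:aprioriG}\\
\big\|\ind_{\varsigma>t}\big(N_G(t)-d_G(\gamma^x(t)-\gamma^y(t))\big)\big\|_2\le C_T\,\sigma N_G(0).\label{eq:approxG}
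\end{gather}

\section{The reduced SDE}\label{sec:sde}

\subsection{Properties of the coefficients}\label{sec:coeff}
By translation symmetry, $a(x)$ depends on the noise only through $\abs{w(\cdot+x)}^2$ and the law of $g(u^*)W(1,\cdot+x)$. Also $b(x)\cdot\beta(1)=\langle\psi,g(u^*)W(1,\cdot+x)\rangle$. Assumption \ref{ass:noise}(ii) therefore implies
\begin{equation}\label{eq:periodic}
a(x+1)=a(x),\qquad b(x+1)\cdot b(y+1)=b(x)\cdot b(y).
\end{equation}
Furthermore, every $h\in G$ is a period of $a$ and of $b$.

We now choose a coordinate $H$, coefficients $\tilde a,\tilde b$, and a probability measure $\mu$ on $\bbT$. If $c\neq0$, we take $H(x)=x$, $\tilde a=a$, $\tilde b=b$, and let $\mu$ be Lebesgue measure.

If $c=0$, the operator $\mathcal A=a\partial_x+\frac12\abs b^2\partial_{xx}$ is uniformly elliptic on $\bbT$. It has a positive invariant probability density $\rho$. For continuous $\phi$, the equation $\mathcal A\chi=\phi-\int\phi\rho$ has a periodic solution, unique up to constants. Let $\bar a=\int a\rho$, solve $\mathcal A\chi=\bar a-a$, and put $H(x)=x+\chi(x)$. Then $H\in C^4$ and
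\[
\tfrac12\abs b^2H''+aH'=\bar a.
\]
We claim that $H'>0$. This function is periodic with mean one, so it suffices to exclude zeros. If $\bar a=0$, it is a nontrivial solution of a homogeneous linear first-order equation, and has no zeros. If $\bar a\neq0$, then $H''$ has the strict sign of $\bar a$ at every zero of $H'$, which is impossible for a periodic function with a zero. We set
\[
\tilde a=\bar a,\qquad\tilde b=(H'b)\circ H^{-1},\qquad\mu=H_*(\rho\rd x).
\]
For $h\in G$, the difference $\chi(\cdot+h)-\chi$ is a constant of mean zero, so $H(x+h)=H(x)+h$. For stationary noise, $a$ and $\abs b$ are constant, and we may take $H(x)=x$.

In both cases, $\tilde a$ and $\tilde b$ satisfy \eqref{eq:periodic} and are $G$-periodic, and $d_G(H(x)-H(y))$ is comparable to $d_G(x-y)$. We define
\begin{equation}\label{eq:lambda}
\lambda=\tfrac12\int_\bbT\abs{\tilde b'}^2\rd\mu.
\end{equation}
Under \eqref{eq:ND} the function $\tilde b$ is not constant, so $\lambda>0$.

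\subsection{Averaging}
Put $Y_t=H(\gamma^y(t\sigma^{-2}))$ and $z_t=H(\gamma^x(t\sigma^{-2}))-Y_t$. With the rescaled Brownian motion $\tilde\beta(t)=\sigma\beta(t\sigma^{-2})$, we have
\begin{align*}
\diff Y&=(c\sigma^{-2}+\tilde a(Y))\rd t+\tilde b(Y)\cdot\diff\tilde\beta,\\
\diff z&=\Delta_a(Y,z)\rd t+\Delta_b(Y,z)\cdot\diff\tilde\beta,
\end{align*}
where $\Delta_a(y,z)=\tilde a(y+z)-\tilde a(y)$ and $\Delta_b(y,z)=\tilde b(y+z)-\tilde b(y)$.

For $F$ which is $1$-periodic in $y$, write $\bar F(z)=\int F(y,z)\rd\mu(y)$. We have $\bar\Delta_a=0$, and even $\Delta_a=0$ if $c=0$. The continuous function
\[
\Sigma(z)=\int_\bbT\abs{\Delta_b(y,z)}^2\rd\mu(y)
\]
vanishes exactly on $\Per(\tilde b)$.

For a compact interval $J$, let $\tau_J$ be the first exit time of $z$ from $J$. For $F\in C(\bbT\times J)$, define
\[
\cE_T(F)=\limsup_{\sigma\to0}\ \sup_{Y_0\in\bbR,\,z_0\in J}\bbE\sup_{t\le T\wedge\tau_J}\Big|\int_0^t\big(F(Y,z)-\bar F(z)\big)\rd t'\Big|.
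\]

\begin{lemma}\label{lem:average}
If $c\neq0$, then $\cE_T(F)=0$ for every $T$. If $c=0$, then $\cE_T(F)=o(T)$ as $T\to\infty$.
\end{lemma}

\begin{proof}
The functional $\cE_T$ is subadditive, and $\cE_T(F)\le2T\sup\abs F$. By uniform approximation, it suffices to treat $F(y,z)=\phi(y)\zeta(z)$ with $\phi,\zeta$ smooth and $\int\phi\rd\mu=0$.

If $c\neq0$, let $\chi$ be periodic with $c\chi'=\phi$. By It\^o's formula, $\diff(\sigma^2\chi(Y)\zeta(z))$ equals $F(Y,z)\rd t$ plus terms whose coefficients are $O(\sigma^2)$. This proves the first claim.

If $c=0$, let $\chi$ be periodic with $\tilde a\chi'+\frac12\abs{\tilde b}^2\chi''=\phi$. Then
\[
\diff\big(\chi(Y)\zeta(z)\big)=F(Y,z)\rd t+\big(\chi'\zeta'\,\tilde b\cdot\Delta_b+\tfrac12\chi\zeta''\abs{\Delta_b}^2\big)\rd t+\diff M,
\]
where $M$ is a martingale with bounded coefficients. Since $z$ stopped at $\tau_J$ is a martingale with values in $J$, we have $\bbE\int_0^{\tau_J}\abs{\Delta_b}^2\rd t\le\abs J^2$. The Cauchy--Schwarz and Doob inequalities give $\cE_T(F)=O(\sqrt T)$.
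\end{proof}

In particular, for continuous $\zeta$ and in both cases,
\begin{equation}\label{eq:nodrift}
\cE_T\big(\zeta(z)\Delta_a\big)=0.
\end{equation}

\subsection{Contraction and its failure}
For $x-y\notin G$, let
\[
\Lambda^{x,y}(t)=\log\frac{d_G(\gamma^x(t\sigma^{-2})-\gamma^y(t\sigma^{-2}))}{d_G(x-y)}.
\]

\begin{proposition}\label{prop:contract}
Assume \eqref{eq:ND}. Then $\bbE\sup_{t\le T}\abs{\Lambda^{x,y}(t)}\le C(1+T)$, and for all $L_0,\eps>0$,
\begin{equation}\label{eq:contract}
\lim_{T\to\infty}\ \limsup_{\sigma\to0}\ \sup_{0<d_G(x-y)\le L_0}\bbP\big[\abs{\Lambda^{x,y}(T)+\lambda T}>\eps T\big]=0.
\end{equation}
\end{proposition}

\begin{proof}
After shifting $x$ by an element of $G$, or exchanging $x$ and $y$, we may assume $z_0\in(0,\ell)$. Let $\varphi(z)=z(1-z/\ell)$, so that $\varphi(z)=z$ if $\ell=\infty$. On $(0,\ell)$ this function is comparable to $d_G$, and $\abs{\Delta_a}+\abs{\Delta_b}\le C\varphi$. Hence $z$ stays in $(0,\ell)$, and $\Lambda^{x,y}(t)$ differs from $\log(\varphi(z_t)/\varphi(z_0))$ by at most a constant. It\^o's formula gives
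\begin{gather*}
\diff\log\varphi(z)=F(Y,z)\rd t+\diff M,\\
F=\Big(\frac1z-\frac1{\ell-z}\Big)\Delta_a-\frac12\Big(\frac1{z^2}+\frac1{(\ell-z)^2}\Big)\abs{\Delta_b}^2,
\end{gather*}
where $M$ is a martingale. Both $F$ and the coefficients of $M$ are bounded, which proves the first claim.

The function $F$ extends continuously to $z=0$, and to $z=\ell$ if $\ell<\infty$, with the value $\tilde a'(y)-\frac12\abs{\tilde b'(y)}^2$. So $\bar F=-\lambda$ at these points.

Take $J=[0,L]$, where $L=\ell$ if $\ell<\infty$, and $L$ is large otherwise. In the first case $\tau_J=\infty$. In the second case $z_0\le CL_0$, and \eqref{eq:nodrift} gives $\bbE z_{T\wedge\tau_J}=z_0+o(1)$ as $\sigma\to0$. Hence
\begin{equation}\label{eq:exit}
\limsup_{\sigma\to0}\ \sup\ \bbP[\tau_J\le T]\le CL_0/L.
\end{equation}
Here and below, $\sup$ runs over the initial values in \eqref{eq:contract}.

It\^o's formula for $z^2$, together with \eqref{eq:nodrift} and Lemma \ref{lem:average}, shows that
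\begin{equation}\label{eq:occupation}
\limsup_{\sigma\to0}\ \sup\ \bbE\int_0^{T\wedge\tau_J}\Sigma(z_t)\rd t\le L^2+\cE_T(\abs{\Delta_b}^2)=o(T).
\end{equation}
By \eqref{eq:ND}, the zeros of $\Sigma$ in $J$ belong to $\{0,\ell\}$, where $\bar F+\lambda$ vanishes. By compactness, for each $\eps'>0$ there is $C'$ such that $\abs{\bar F+\lambda}\le\eps'+C'\Sigma$ on $J$.

Now write $F+\lambda=(F-\bar F)+(\bar F+\lambda)$. Using Lemma \ref{lem:average}, \eqref{eq:occupation} and $\bbE\abs{M_{T\wedge\tau_J}}\le C\sqrt T$, we obtain
\[
\limsup_{\sigma\to0}\ \sup\ \bbE\Big|\log\frac{\varphi(z_{T\wedge\tau_J})}{\varphi(z_0)}+\lambda(T\wedge\tau_J)\Big|\le\eps'T+o(T).
\]
Apply Markov's inequality and \eqref{eq:exit}. Letting $T\to\infty$, then $\eps'\to0$, and finally $L\to\infty$ if $\ell=\infty$, proves \eqref{eq:contract}.
\end{proof}

\begin{proposition}\label{prop:persist}
If $z_0\in\Per(\tilde b)$, then $z_T\to z_0$ in probability as $\sigma\to0$, for every $T>0$.
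\end{proposition}

\begin{proof}
Take $J=[z_0-1,z_0+1]$, and put $m(t)=\bbE(z_{t\wedge\tau_J}-z_0)^2$. We have $\abs{\Delta_b(y,z)}\le C\abs{z-z_0}$. So It\^o's formula and \eqref{eq:nodrift} give
\[
m(t)\le o(1)+C\int_0^tm\rd t'
\]
as $\sigma\to0$, uniformly in $t\le T$. Hence $m(T)\to0$. This also forces $\bbP[\tau_J\le T]\to0$.
\end{proof}

\subsection{Iteration}
The following lemma turns an estimate in probability on one block of time into a moment bound for all times.

\begin{lemma}\label{lem:iterate}
For $K>0$, $\nu\in\bbR$ and $\eps>0$ there are $p_0,C>0$, depending only on these numbers, with the following property. Let $T\ge1$ and $T_j=jT\sigma^{-2}$. Let $\varsigma$ be a stopping time, and let $V\ge0$ be continuous and adapted on $[0,\varsigma)$, with $V(0)$ deterministic. Suppose that for every $j$, on $\{\varsigma>T_j\}$,
\begin{gather}
\bbE\Big[\sup_{T_j\le t\le T_{j+1},\ t<\varsigma}V(t)^2\,\Big|\,\cF_{T_j}\Big]\le e^{2KT}V(T_j)^2,\label{eq:it1}\\
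\bbP\big[\varsigma>T_{j+1},\ V(T_{j+1})>e^{\nu T}V(T_j)\,\big|\,\cF_{T_j}\big]\le p_0.\label{eq:it2}
\end{gather}
Then, with $\theta=1/T$,
\[
\bbE\sup_{t<\varsigma}\big(e^{-(\nu+\eps)\sigma^2t}V(t)\big)^\theta\le CV(0)^\theta.
\]
\end{lemma}

\begin{proof}
Put $V_j=\ind_{\varsigma>T_j}V(T_j)^\theta$. By Jensen's inequality and \eqref{eq:it1}, the supremum of $V^\theta$ over the $j$-th block has conditional second moment at most $e^{2K}V_j^2$. Splitting according to the event in \eqref{eq:it2} and using the Cauchy--Schwarz inequality, we get
\[
\bbE[V_{j+1}\,|\,\cF_{T_j}]\le(e^\nu+e^K\sqrt{p_0})V_j\le e^{\nu+\eps/2}V_j
\]
if $p_0$ is small. The $j$-th block therefore contributes at most
\[
e^{-(\nu+\eps)j+\abs\nu+\eps}\cdot e^K\cdot e^{(\nu+\eps/2)j}V(0)^\theta
\]
to the expectation in the claim. These terms are summable.
\end{proof}

We return to solutions $u,v$ of \eqref{eq:spde}. For $L>0$, let
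\[
\tau_L=\tau\wedge\inf\{t:d_G(Z(t))\ge L\},\qquad\tau_L'=\tau_L\wedge\inf\{t:S(t)>2C_1\abs{Z(t)}\}.
\]

\begin{proposition}\label{prop:local}
Assume \eqref{eq:ND}, and let $L>0$ and $\eps\in(0,\lambda)$. There are $\theta,C,\sigma_0>0$, depending on $L$ and $\eps$, such that for $\sigma\le\sigma_0$ and $u_0,v_0\in\Gamma_\delta$,
\begin{equation}\label{eq:localup}
\bbE\sup_{t<\tau_L}\big(e^{(\lambda-\eps)\sigma^2t}N_G(t)\big)^\theta\le CN_G(0)^\theta.
\end{equation}
If in addition $S(0)\le\abs{Z(0)}$ and $0<\abs{Z(0)}<L\le\ell/4$, then
\begin{equation}\label{eq:locallow}
\bbE\sup_{t<\tau_L'}\big(e^{(\lambda+\eps)\sigma^2t}\abs{Z(t)}\big)^{-\theta}\le C\abs{Z(0)}^{-\theta}.
\end{equation}
\end{proposition}

\begin{proof}
For \eqref{eq:localup}, we apply Lemma \ref{lem:iterate} with $V=N_G$, $\varsigma=\tau_L$, $\nu=-\lambda+\eps/2$, and $\eps/2$ in place of $\eps$. By \eqref{eq:aprioriG}, condition \eqref{eq:it1} holds with $K$ independent of $T\ge1$. This determines $p_0$.

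To check \eqref{eq:it2}, restart at $T_j$, and let $x,y$ be the phases at that time. Then $d_G(x-y)\le\min(L,N_G(T_j))$. By \eqref{eq:contract} we can fix $T$ so large that, for small $\sigma$, the event
\[
d_G(\gamma^x(T\sigma^{-2})-\gamma^y(T\sigma^{-2}))>\tfrac12e^{\nu T}d_G(x-y)
\]
has probability at most $p_0/2$. (If $x-y\in G$, its probability is zero.) By \eqref{eq:approxG}, the approximation error exceeds $\frac12e^{\nu T}N_G(T_j)$ with probability at most $C_T\sigma^2$. This is less than $p_0/2$ for small $\sigma$, and \eqref{eq:it2} follows.

For \eqref{eq:locallow}, take $V=1/\abs Z$, $\varsigma=\tau_L'$ and $\nu=\lambda+\eps/2$. Before $\varsigma$ we have $d_G(Z)=\abs Z$ by continuity, and $N\le(1+2C_1)\abs Z$. By \eqref{eq:ito},
\[
\diff Z=Z(\sigma^2U_1\rd t+\sigma U_2\cdot\diff\beta)\qquad\text{with }\abs{U_1}+\abs{U_2}\le C.
\]
So $Z$ is a stochastic exponential. It does not vanish, and \eqref{eq:it1} holds with $K$ independent of $T\ge1$.

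By \eqref{eq:contract}, for large $T$ and small $\sigma$ the event
\[
\abs{\gamma^x(T\sigma^{-2})-\gamma^y(T\sigma^{-2})}<2e^{-\nu T}\abs{x-y}
\]
has probability at most $p_0/2$. Since $N(T_j)\le(1+2C_1)\abs{x-y}$, the error in \eqref{eq:approx} exceeds $e^{-\nu T}\abs{x-y}$ with probability at most $C_T\sigma^2$. This gives \eqref{eq:it2}. The same $T$, and hence the same $\theta$, can be used in both parts.
\end{proof}

\subsection{Proof of the main results}

\begin{proof}[Proof of Theorem \ref{thm:rate}]
We showed $\lambda>0$ in Section \ref{sec:coeff}. Take $\kappa$ from Proposition \ref{prop:life}, so that $\bbP[\tau>\exp(\kappa\sigma^{-2})]\to1$. We prove the theorem with an exceptional probability bounded by a fixed multiple of $\eps$, which suffices. Constants in this proof may depend on $\eps,u_0,v_0$.

\emph{Step 1: nearby pulses.} Let $L=\min(1,\ell/4)$. By Proposition \ref{prop:local} and Markov's inequality there is $M\ge1$ with the following property. For small $\sigma$ and all initial values allowed there, each of the bounds
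\begin{align}
N_G(t)&\le MN_G(0)e^{-(\lambda-\eps)\sigma^2t}&&\text{for all }t<\tau_L,\label{eq:m1}\\
\abs{Z(t)}&\ge M^{-1}\abs{Z(0)}e^{-(\lambda+\eps)\sigma^2t}&&\text{for all }t<\tau_L'\label{eq:m2}
\end{align}
holds with probability at least $1-\eps$. If $N_G(0)\le L/(2M)$, then \eqref{eq:m1} keeps $d_G(Z)\le L/2$, so that $\tau_L=\tau$ by continuity.

\emph{Step 2: upper bound.} By \eqref{eq:contract} and \eqref{eq:approxG} there is $T$ such that, with $t_\circ=T\sigma^{-2}$ and for small $\sigma$,
\[
\bbP\big[\tau>t_\circ,\ N_G(t_\circ)\le L/(2M)\big]\ge1-\eps.
\]
On this event we restart at $t_\circ$ and apply \eqref{eq:m1}. This gives \eqref{eq:upper} on $[t_\circ,\tau)$. On $[0,t_\circ]$ the bound holds because $D$ is bounded and $\sigma^2t\le T$.

\emph{Step 3: lower bound.} Let $\iso(u_0)-\iso(v_0)\notin G$. We use the first claim of Proposition \ref{prop:contract}, Theorem \ref{thm:approx}, and the bound on $R$ in Lemma \ref{lem:apriori}. They provide $\eps_0>0$ such that, for small $\sigma$ and with probability at least $1-\eps$,
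\[
\inf_{t\le t_\circ}d_G(Z(t))\ge\eps_0\ge R(t_\circ).
\]
In view of \eqref{eq:equiv}, this gives \eqref{eq:lower} on $[0,t_\circ]$.

Now replace $v$ by $\cT_hv$, where $h\in G$ is closest to $Z(t_\circ)$. On the events above,
\[
S(t_\circ)\le R(t_\circ)\le\eps_0\le\abs{Z(t_\circ)}<L.
\]
Restart at $t_\circ$. By Step 1 we have $\tau_L=\tau$ on the event \eqref{eq:m1}. By Proposition \ref{prop:life}(ii), the cone condition holds for a further time $\exp(\kappa\sigma^{-2})$, with probability tending to one. So \eqref{eq:m2} applies on all of $[t_\circ,\exp(\kappa\sigma^{-2})]$. There we have $D\ge C^{-1}d_G(Z)=C^{-1}\abs Z$, and \eqref{eq:lower} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fixed}]
Here $\ell<\infty$. With $L=\ell$ we have $\tau_L=\tau$. Also $N_G$ is bounded, and hence comparable to $D$. So \eqref{eq:localup} gives \eqref{eq:moment}, even with $\eps/2$ in place of $\eps$. By Markov's inequality,
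\[
\bbP\big[D(t)>e^{-(\lambda-\eps)\sigma^2t},\ \tau>t\big]\le Ce^{-\theta\eps\sigma^2t/2}.
\]
Since $e^{-2\kappa/\sigma^2}=o(\sigma^2)$, Proposition \ref{prop:life}(i) gives $\bbP[\tau>t]\ge\frac12e^{-\theta\eps\sigma^2t/4}$ for small $\sigma$ and all $t\ge0$. Dividing the two bounds proves \eqref{eq:conditioned}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:necessary}]
Choose $z_0\in\Per(\tilde b)\setminus G'$, and $x,y$ with $H(x)-H(y)=z_0$. Let $u_0=\cT_xu^*$ and $v_0=\cT_yu^*$. Recall that $H$ is bi-Lipschitz and commutes with translations by $G'$.

By Proposition \ref{prop:persist}, Theorem \ref{thm:approx} and Proposition \ref{prop:life}(i), there is $\eps_0'>0$ such that for every $T$,
\[
\lim_{\sigma\to0}\bbP\big[\tau>T\sigma^{-2},\ \dist(Z(T\sigma^{-2}),G')\ge\eps_0'\big]=1.
\]
The same then holds for some $T=T_\sigma\le\sigma^{-1}$ which tends to infinity slowly enough. Apply \eqref{eq:equiv} to the pairs $(u,\cT_hv)$ with $h\in G'$.
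\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:fourier}]
The component $b_0$ is constant. For $k\ge1$, the addition formulas give
\[
\begin{pmatrix}b_k(x)\\b_{-k}(x)\end{pmatrix}=\begin{pmatrix}\alpha_k&0\\0&\alpha_{-k}\end{pmatrix}\begin{pmatrix}\cos2\pi kx&-\sin2\pi kx\\\sin2\pi kx&\cos2\pi kx\end{pmatrix}\begin{pmatrix}c_k\\c_{-k}\end{pmatrix}.
\]
Note also that $\bbZ\subset G\subset\Per(\tilde b)$.

In case (i), the vector $(b_1,b_{-1})(x)$ never vanishes, and its direction determines $x$ modulo $1$. Since $H'>0$, the equality $\tilde b(H(x))=\tilde b(H(x'))$ forces $x-x'\in\bbZ$, and hence $H(x)-H(x')\in\bbZ$. Thus $\Per(\tilde b)=G=\bbZ$, and Theorem \ref{thm:rate} gives \eqref{eq:kvw}.

In case (ii) we have $\tilde b=b$. The formula above shows that $z\in\Per(b)$ if and only if $kz\in\bbZ$ for all $k\ge1$ with $\lambda_k>0$. So $\Per(b)=\bbZ$ exactly when the greatest common divisor is $1$. If it is, apply Theorem \ref{thm:rate}. If it is not, apply Theorem \ref{thm:necessary} with $G'=\bbZ$. Finally, $\frac12\int_0^1\big((b_k')^2+(b_{-k}')^2\big)\rd x=\lambda_k$.
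\end{proof}

\begin{remark}\label{rem:tail}
If $G=\{0\}$, the synchronization time has a heavy tail. Let $z_0>0$ and $J=[0,L]$. As $\sigma\to0$, \eqref{eq:nodrift} and the boundedness of $\tilde b$ give
\[
\bbE z_{T\wedge\tau_J}=z_0+o(1),\qquad\bbE z_{T\wedge\tau_J}^2\le z_0^2+CT+o(1),\qquad\bbP[\tau_J\le T]\le z_0/L+o(1).
\]
Apply the Paley--Zygmund inequality, let $L\to\infty$, and use Theorem \ref{thm:approx}. For distinct $u_0,v_0\in\Gamma$ we obtain $\eps_0>0$ such that
\[
\liminf_{\sigma\to0}\bbP\big[\tau>T\sigma^{-2},\ D(T\sigma^{-2})\ge\eps_0\big]\ge\eps_0/T\qquad\text{for all }T\ge1.
\]
This rules out both \eqref{eq:moment} and \eqref{eq:conditioned}.
\end{remark}

\section{Outlook}\label{sec:outlook}

\subsection{Fixed noise amplitude}
For noise without periods, Theorem \ref{thm:rate} gives decay up to $\tau$ with probability close to one. We have not proved that $D(t)\to0$ conditionally on $\{\tau>t\}$ when $t\to\infty$ at fixed $\sigma$. Remark \ref{rem:tail} only excludes an exponential bound on the scale $\sigma^{-2}$. We also do not identify the best $\kappa$, or extend the lower bound \eqref{eq:lower} up to $\tau$.

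\subsection{Degenerate noise}
If \eqref{eq:ND} fails, Theorem \ref{thm:necessary} excludes synchronization at some times much larger than $\sigma^{-2}$. Terms of higher order in $\sigma$ might still synchronize the pulses on a much longer time scale. Standing pulses for which $b$ has zeros are excluded by Assumption \ref{ass:noise}(iii). Section \ref{sec:reduction} applies to them unchanged, but their reduced SDE is degenerate and needs a different analysis.

\end{document}
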